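\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathsf M}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\Hs}{{\mathcal H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\un}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$}

\begin{document}

\title{A short proof of the little Grothendieck theorem\\
for symmetric spaces of measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the little Grothendieck theorem
of Lust-Piquard and Xu for an arbitrary $2$-convex noncommutative
symmetric space $E(\M)$, with constant $8$. A telescoping sum shows that
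any selfadjoint $x_1,\dots,x_n\in E(\M)$ are the images of selfadjoint
elements $h_k$ of a C*-algebra, with $\sum h_k^2\le1$, under an explicit
map of norm at most $4\|(\sum x_k^2)^{1/2}\|$. This reduces the theorem to
the C*-algebra case, whose brief proof is included. The same formula gives
positive answers to the questions of Lust-Piquard and Xu on bilinear forms
and on maps into spaces of cotype $2$.
\end{abstract}

\section{Introduction}

By Grothendieck's little theorem, every bounded linear map from a space of
continuous functions $C(\Omega)$ to a Hilbert space $\Hs$ is also bounded
for the $L_2$-norm of some probability measure on $\Omega$. Maurey
\cite{Mau} found a version for $2$-convex Banach lattices, in which the
measure becomes a positive functional on the $2$-concavification. Pisier
\cite{P78} found a version for C*-algebras: every bounded $T:\A\to\Hs$
satisfies
$$\forall\;x\in\A\quad \|T(x)\|^2\le K^2\|T\|^2f(x^*x+xx^*)$$
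for some state $f$, with $K$ universal. Lust-Piquard \cite{LP} treated
$2$-convex symmetric spaces of operators under an extra hypothesis, and
Lust-Piquard and Xu \cite{LPX} settled the general case. Our purpose is to
give an elementary proof of their theorem.

\medskip

We first fix the notation. Throughout, $\M\ne\{0\}$ is a von Neumann
algebra with a normal faithful semifinite trace $\tau$. The
$\tau$-measurable operators form a $*$-algebra $L_0(\M)$, which is a
complete Hausdorff topological $*$-algebra for convergence in measure
\cite{Nel}. We write $\|\cdot\|_\infty$ for the operator norm and
$\mu(x):t\mapsto\mu_t(x)$ for the generalized singular numbers of
$x\in L_0(\M)$; see \cite{FK}. Given an r.i.\ space $E$ on $(0,\infty)$, as
in \cite{LT}, the associated symmetric space is the Banach space
$$E(\M)=\{x\in L_0(\M):\mu(x)\in E\},\qquad \|x\|_E=\|\mu(x)\|_E .$$
When $E$ is $2$-convex with constant $1$, its $2$-concavification
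$E_{(2)}$ is again an r.i.\ space. A positive operator $b$ then lies in
$E_{(2)}(\M)$ exactly when $b^{1/2}\in E(\M)$, and
$\|b\|_{E_{(2)}}=\|b^{1/2}\|_E^2$.

Here is \cite[Theorem 1.1]{LPX}, with a numerical value for the universal
constant.

\begin{thm}\label{main}
Let $E$ be $2$-convex with constant $1$, and let $T$ be a bounded linear
map from $E(\M)$ to a Hilbert space $\Hs$. Then some positive functional
$f\in E_{(2)}(\M)^*$ of norm one satisfies
$$\forall\;x\in E(\M)\quad \|T(x)\|^2\le 8^2\,\|T\|^2f(x^*x+xx^*).$$
\end{thm}

The proof in \cite{LPX} moves between three formulations of the theorem,
whose equivalence comes from \cite{LPP}. After a reduction to finite
traces, it treats spaces that are $p$-convex and $q$-concave with $p>2$ and
$q<\infty$. There it uses the uniform convexity and smoothness of $E(\M)$
to adapt Haagerup's perturbation argument \cite{Haa}. The general case then
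requires two successive approximations of $E$ and an approximation of $T$
by weak*-continuous maps.

The closest later work is that of Cadilhac \cite{Cad}. His lower Khintchine
inequality \cite[Theorem 2.6]{Cad} leads back to Theorem \ref{main}, up to
the value of the constant, through the equivalence just mentioned. The
shortest route that we can extract from the literature starts instead from
his factorization theorem \cite[Theorem 2.8]{Cad}. It writes a finite
sequence of bounded operators with supports of finite trace as
$x_k=\alpha u_k+u_k\beta$, where $\sum u_k^*u_k\le1$ and
$\sum u_ku_k^*\le1$. One may then apply Pisier's theorem to
$y\mapsto T(\alpha y+y\beta)$. The operators $\alpha,\beta$ come from an
extremal problem in $L_1(\M)$ and a duality argument. Their norms are
compared, by interpolation, with the norm of a sum with free coefficients,
which is in turn estimated by Dirksen and Ricard \cite{DR}. An
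approximation is still needed to reach all of $E(\M)$.

Our observation is that a factorization can simply be written down, once
$\M$ is replaced by the larger algebra $\ell_\infty(\Z;\M)$. We compress
the $x_k$ by the spectral projections of their square function, store each
normalized compression in a separate coordinate, and recover the $x_k$ by a
telescoping sum (Lemma \ref{fact}). The formula applies directly to every
$E$, every semifinite trace and unbounded $x_k$. Thus there is no extremal
problem, no interpolation or duality theory for $E(\M)$, no division into
cases, and no approximation of $E$, $\tau$ or $T$. We use only functional
calculus, the Hahn--Banach theorem and basic facts on measurable operators.

Two ingredients of the formula have precedents. Compressing by a spectral
projection of the square function is the idea behind the distributional
estimate in \cite[Lemma 2.1]{DR}. Triangular splittings along projections
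attached to geometric levels are familiar from noncommutative martingale
theory; see \cite{Ran}.

\medskip

Convexity enters only in the Hahn--Banach step. Before that step we obtain
the following inequality, which for $2$-convex $E$ is the formulation (C)
of \cite{LPX}.

\begin{thm}\label{square}
Let $E$ be any r.i.\ space and $T:E(\M)\to\Hs$ a bounded linear map. For
all finite sequences $(x_k)\subset E(\M)$,
$$\Big(\sum_k\|T(x_k)\|^2\Big)^{1/2}\le
8\,\|T\|\,\Big\|\Big(\sum_kx_k^*x_k+x_kx_k^*\Big)^{1/2}\Big\|_E .$$
\end{thm}

Both theorems are proved in Section 2. For the consequences of Theorem
\ref{main} concerning Khintchine inequalities and Schur multipliers we
refer to \cite{LPX}. In Section 3 we use Lemma \ref{fact} to answer the
second and third problems raised in the introduction of that paper.

We have chosen simple numbers over a small constant. Under the additional
$p$-convexity and $q$-concavity assumptions above, with constants $1$, the
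argument of \cite{LPX} gives $2$ in place of $8$. We do not know the answer
to the following question.

\begin{pb}
What is the least number that can replace $8$ in Theorem \ref{main}?
\end{pb}

\section{Proof of Theorem \ref{main}}

The proof rests on two lemmas. Besides $\mu(x^*)=\mu(x)$, the first one
uses two basic properties of singular numbers \cite[Section 2]{FK}. If
$x,s\in L_0(\M)$ with $s\ge0$, if $e\in\M$ is a projection and if $t>0$,
then
\begin{align}
\tau(1-e)\le t\ &\Longrightarrow\ \mu_t(x)\le\|ex\|_\infty,\label{mu1}\\
\lambda>\mu_t(s)\ &\Longrightarrow\
\tau\big(\un_{(\lambda,\infty)}(s)\big)\le t.\label{mu2}
\end{align}
Recall also that $s=(\sum_{k=1}^nx_k^*x_k)^{1/2}$ belongs to $E(\M)$
whenever the $x_k$ do, since $\mu_{nt}(s)\le\sum_k\mu_t(x_k)$ and dilations
are bounded on $E$. We denote by $\ell_\infty(\Z;\M)$ the unital C*-algebra
of bounded sequences $y=(y_j)_{j\in\Z}$ in $\M$.

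\begin{lem}\label{fact}
Let $E$ be any r.i.\ space, let $x_1,\dots,x_n\in E(\M)$ be selfadjoint,
and put $s=(\sum_kx_k^2)^{1/2}$. There are selfadjoint
$h_1,\dots,h_n\in\ell_\infty(\Z;\M)$ and a linear map
$\Phi:\ell_\infty(\Z;\M)\to E(\M)$ such that
$$\sum_kh_k^2\le1,\qquad \|\Phi\|\le4\|s\|_E,\qquad
\Phi(h_k)=x_k\quad(1\le k\le n).$$
\end{lem}

\pf For $j\in\Z$ put
$$\lambda_j=2^{j/2},\qquad p_j=\un_{[0,\lambda_j]}(s),\qquad
q_j=p_j-p_{j-1}.$$
The projections $q_j$ are mutually orthogonal, and $\tau(1-p_j)\to0$ as
$j\to+\infty$ because $s$ is measurable. Define
$$h_k=\big(\lambda_j^{-1}p_jx_kp_j\big)_{j\in\Z},\qquad
\Phi(y)=\sum_{j\in\Z}\lambda_j\big(q_jy_j+p_{j-1}y_jq_j\big).$$
We check the three assertions in turn. The first, together with the
boundedness of the $h_k$, follows from
\begin{equation}\label{corner}
\sum_k(p_jx_kp_j)^2\le\sum_kp_jx_k^2p_j=p_js^2p_j\le\lambda_j^2 .
\end{equation}

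For the second, let $\|y\|\le1$ and consider the series
$R(y)=\sum_j\lambda_jq_jy_j$. At $-\infty$ it converges absolutely in
operator norm. At $+\infty$ it is Cauchy in measure, because left
multiplication by $p_m$ annihilates every term with $j>m$, and
$\tau(1-p_m)\to0$. So $R(y)$ is a well defined element of $L_0(\M)$. By
orthogonality of the $q_j$,
$$\|p_mR(y)\|_\infty^2
=\Big\|\sum_{j\le m}\lambda_j^2\,y_j^*q_jy_j\Big\|_\infty
\le\sum_{j\le m}2^j=\lambda_{m+1}^2 .$$
Hence, by (\ref{mu1}) and (\ref{mu2}),
$$\mu_t(R(y))\le\lambda_{m+1}=2\lambda_{m-1}
\quad\text{whenever}\quad\lambda_m>\mu_t(s).$$
Take the least such $m$, or let $m\to-\infty$ if $\mu_t(s)=0$. This gives
$\mu(R(y))\le2\mu(s)$, so that $R(y)\in E(\M)$ and
$\|R(y)\|_E\le2\|s\|_E$. Now $\Phi(y)=R(y)+R(y')^*$, where
$y'_j=y_j^*p_{j-1}$ and $\|y'\|\le1$. Therefore the series for $\Phi$
converges in measure and defines a linear map into $E(\M)$ of norm at most
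$4\|s\|_E$.

For the third, note that the $j$-th term of $\Phi(h_k)$ is
$$q_jx_kp_j+p_{j-1}x_kq_j=p_jx_kp_j-p_{j-1}x_kp_{j-1}.$$
As $j\to+\infty$, $p_jx_kp_j\to x_k$ in measure. As $j\to-\infty$,
$\|p_jx_kp_j\|_\infty\le\lambda_j\to0$ by (\ref{corner}). The series thus
telescopes to $x_k$. \cqd

\medskip

The second lemma is the inequality underlying Pisier's theorem \cite{P78}.
The truncation argument below goes back to Pisier; we follow the form given
to it by Haagerup and Musat \cite{HM}. Let $(\e_k)$ be independent uniform
random signs and $\E$ the expectation.

\begin{lem}\label{cstar}
Let $\A$ be a unital C*-algebra and $S:\A\to\Hs$ a bounded linear map. For
all selfadjoint $h_1,\dots,h_n\in\A$,
$$\Big(\sum_k\|S(h_k)\|^2\Big)^{1/2}\le
2\|S\|\,\Big\|\sum_kh_k^2\Big\|^{1/2}.$$
\end{lem}

\pf Fix $n$, and let $C$ be the least number that can replace $2\|S\|$ for
all selfadjoint $n$-tuples. Clearly $C\le\sqrt n\,\|S\|<\infty$. Suppose
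that $\sum_kh_k^2\le1$ and set $X=\sum_k\e_kh_k$. Using the orthonormality
of the functions $1$ and $\e_k\e_l$ $(k<l)$, and then the inequality
$(c+c^*)^2\le2(c^*c+cc^*)$, we get
$$\E X^4=\Big(\sum_kh_k^2\Big)^2+\sum_{k<l}(h_kh_l+h_lh_k)^2
\le1+2\sum_{k,l}h_kh_l^2h_k\le3 .$$
Let $Y=\varphi(X)$, where $\varphi(t)=\max(-1,\min(t,1))$, and let $Z=X-Y$.
Then $\|Y\|\le1$, and $Z^2\le X^4/16$ because $|t-\varphi(t)|\le t^2/4$.
The elements $z_k=\E(\e_kZ)$ are selfadjoint, and expanding
$\E(Z-\sum_k\e_kz_k)^2\ge0$ gives
$$\sum_kz_k^2\le\E Z^2\le\frac3{16}\le\frac14 .$$
Since $S(h_k)=\E(\e_kS(Y))+S(z_k)$, Bessel's inequality for $\Hs$-valued
functions yields
$$\Big(\sum_k\|S(h_k)\|^2\Big)^{1/2}
\le\big(\E\|S(Y)\|^2\big)^{1/2}+\Big(\sum_k\|S(z_k)\|^2\Big)^{1/2}
\le\|S\|+\frac C2 .$$
Thus $C\le\|S\|+C/2$, that is, $C\le2\|S\|$. \cqd

\medskip

\noindent{\it Proof of Theorems \ref{main} and \ref{square}.}
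Let $x_1,\dots,x_n\in E(\M)$ be selfadjoint. Take $\Phi$ and $h_k$ from
Lemma \ref{fact}, and apply Lemma \ref{cstar} to $S=T\Phi$. The result is
\begin{equation}\label{sa}
\sum_k\|T(x_k)\|^2\le
8^2\,\|T\|^2\Big\|\Big(\sum_kx_k^2\Big)^{1/2}\Big\|_E^2 .
\end{equation}
If $x=x'+ix''$ with $x',x''$ selfadjoint, then
\begin{equation}\label{parts}
\|T(x)\|^2\le2\big(\|T(x')\|^2+\|T(x'')\|^2\big),\qquad
x^*x+xx^*=2\big(x'^2+x''^2\big).
\end{equation}
Theorem \ref{square} follows from (\ref{sa}) and (\ref{parts}).

Now let $E$ be $2$-convex with constant $1$. We finish with the usual
Hahn--Banach argument. We may suppose that $T\ne0$, since a functional
obtained for any nonzero map also serves for the zero map. Normalize so
that $8\|T\|=1$; the right side of (\ref{sa}) is then
$\|\sum_kx_k^2\|_{E_{(2)}}$. For selfadjoint $b\in E_{(2)}(\M)$ put
$$\rho(b)=\inf\Big\{\Big\|b+\sum_kx_k^2\Big\|_{E_{(2)}}
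-\sum_k\|T(x_k)\|^2\Big\},$$
where $(x_k)$ ranges over finite selfadjoint sequences in $E(\M)$. By
(\ref{sa}) and the choice $x_k=0$,
$$-\|b\|_{E_{(2)}}\le\rho(b)\le\|b\|_{E_{(2)}}.$$
Concatenating and rescaling sequences shows that $\rho$ is sublinear, so
there is a real linear functional $f\le\rho$. For selfadjoint $x\in E(\M)$,
the one-term sequence $(x)$ gives $\rho(-x^2)\le-\|T(x)\|^2$, whence
\begin{equation}\label{dom}
\|T(x)\|^2\le f(x^2).
\end{equation}
In particular $f$ is positive and nonzero. Extend it by complex linearity
to $E_{(2)}(\M)$. Given $z$ in this space, choose a scalar $\theta$ of
modulus one with $f(\theta z)\ge0$. Then
$|f(z)|=f({\rm Re}\,(\theta z))\le\|z\|_{E_{(2)}}$, so $\|f\|\le1$.
Replacing $f$ by $f/\|f\|$ therefore preserves (\ref{dom}). Finally,
(\ref{parts}) and (\ref{dom}) give $\|T(x)\|^2\le f(x^*x+xx^*)$ for every
$x\in E(\M)$. \cqd

\section{Applications to bilinear forms and cotype 2 spaces}

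Lemma \ref{fact} does not involve $T$, so it transfers other inequalities
from C*-algebras to $E(\M)$ as well. We apply it to two published theorems,
neither of which was used above. They yield the statements asked for in the
second and third problems of \cite{LPX}. We are not aware of an earlier
account of these answers, although for bounded operators with supports of
finite trace the underlying inequalities could also be derived from
\cite{Cad} and \cite{DR}, as described in the introduction.

The first is the noncommutative Grothendieck theorem, in Haagerup's form
\cite{Haa}. For a bounded bilinear form $v$ on a product $\A\times\B$ of
C*-algebras, there are states $\varphi_1,\varphi_2$ on $\A$ and
$\psi_1,\psi_2$ on $\B$ such that, for all $a\in\A$ and $b\in\B$,
\begin{equation}\label{GT}
|v(a,b)|\le\|v\|\big(\varphi_1(a^*a)+\varphi_2(aa^*)\big)^{1/2}
\big(\psi_1(b^*b)+\psi_2(bb^*)\big)^{1/2}.
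\end{equation}

\begin{thm}\label{bilinear}
Let $E$ and $F$ be $2$-convex with constant $1$, and let $u$ be a bounded
bilinear form on $E(\M)\times F(\M)$. There are positive functionals
$f\in E_{(2)}(\M)^*$ and $g\in F_{(2)}(\M)^*$ of norm one such that, for
all $x\in E(\M)$ and $y\in F(\M)$,
$$|u(x,y)|\le32\,\|u\|\,f(x^*x+xx^*)^{1/2}\,g(y^*y+yy^*)^{1/2}.$$
\end{thm}

\pf We may assume $16\|u\|=1$. Let $(x_k)\subset E(\M)$ and
$(y_k)\subset F(\M)$ be selfadjoint $n$-tuples, and let $\Phi,\Psi$ be the
maps attached to them by Lemma \ref{fact}. Apply (\ref{GT}) to
$v(a,b)=u(\Phi(a),\Psi(b))$ and sum over $k$. The Cauchy--Schwarz
inequality gives
$$\sum_k|u(x_k,y_k)|\le2\|v\|
\le2\Big\|\sum_kx_k^2\Big\|_{E_{(2)}}^{1/2}
\Big\|\sum_ky_k^2\Big\|_{F_{(2)}}^{1/2}
\le\Big\|\sum_kx_k^2\Big\|_{E_{(2)}}+\Big\|\sum_ky_k^2\Big\|_{F_{(2)}}.$$
For selfadjoint $b\in E_{(2)}(\M)$ and $c\in F_{(2)}(\M)$ put
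$$\rho(b,c)=\inf\Big\{\Big\|b+\sum_kx_k^2\Big\|_{E_{(2)}}
+\Big\|c+\sum_ky_k^2\Big\|_{F_{(2)}}-\sum_k|u(x_k,y_k)|\Big\},$$
the infimum being taken over all such tuples. As in Section 2, $\rho$ is
sublinear and $|\rho(b,c)|\le\|b\|_{E_{(2)}}+\|c\|_{F_{(2)}}$. A real
linear functional below $\rho$ has the form $(b,c)\mapsto f(b)+g(c)$, where
$f$ and $g$ have norm at most one and
$$|u(x,y)|\le f(x^2)+g(y^2)\qquad(x=x^*,\ y=y^*).$$
Setting $y=0$ or $x=0$ shows that $f$ and $g$ are positive. Replacing
$(x,y)$ by $(rx,r^{-1}y)$ and taking the infimum over $r>0$ gives
$|u(x,y)|\le2f(x^2)^{1/2}g(y^2)^{1/2}$. In particular $f$ and $g$ are
nonzero, and we complexify and normalize them as before. For general $x$
and $y$, expand $u(x,y)$ along real and imaginary parts and use
$$f(x'^2)^{1/2}+f(x''^2)^{1/2}\le f(x^*x+xx^*)^{1/2},$$
together with the same inequality for $g$. \cqd

\medskip

The second theorem is due to Pisier \cite{P86}. If $W$ is a Banach space of
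cotype $2$, there is a number $C_W$, depending only on its cotype $2$
constant, such that every bounded linear map $S$ from a C*-algebra to $W$
satisfies
\begin{equation}\label{cot}
\Big(\sum_k\|S(a_k)\|^2\Big)^{1/2}\le
C_W\|S\|\,\Big\|\sum_ka_k^*a_k+a_ka_k^*\Big\|^{1/2}
\end{equation}
for all finite sequences $(a_k)$.

\begin{thm}\label{cotype}
Let $W$ be a Banach space of cotype $2$. Theorems \ref{main} and
\ref{square} hold for bounded linear maps $T:E(\M)\to W$, with
$4\sqrt2\,C_W$ in place of $8$.
\end{thm}

\pf With $\Phi$ and $h_k$ as in Lemma \ref{fact}, apply (\ref{cot}) to
$S=T\Phi$ and $a_k=h_k$. This gives (\ref{sa}) with $4\sqrt2\,C_W$ in place
of $8$. The argument following (\ref{sa}) is valid for maps into any normed
space. \cqd

\end{document}
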